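\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ent}{\mathfrak h}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[False Nearest Neighbours for SRB measures]{The False Nearest Neighbours algorithm finds the optimal embedding dimension of SRB measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

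\begin{abstract}
The False Nearest Neighbours (FNN) algorithm selects the number of delay coordinates used to reconstruct a dynamical system from a scalar time series. \'Spiewak showed that for rapidly mixing systems its output lies between the dimension $d$ of the invariant measure and the dimension of the phase space plus one, and left open where in this range it lies. We determine the output for ergodic hyperbolic SRB measures of $C^2$ diffeomorphisms and flows, in any dimension and without assuming mixing, conformality or uniform hyperbolicity. Let $d$ not be an integer. If the negative Lyapunov exponents are simple, then the classical algorithm with a fixed large tolerance returns $\lfloor d\rfloor+1$ with probability close to one, for every long enough time series. This is the least number of delays that allows almost sure reconstruction. If the tolerance grows as a small power of the length of the series, no assumption on multiplicities is needed, and for diffeomorphisms the conclusion holds almost surely. The main ingredient is a bound, up to a constant factor, on the growth of the measure of balls above the nearest neighbour scale.
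\end{abstract}

\maketitle

\section{Introduction}

\subsection{Time-delay reconstruction and the FNN algorithm}

Let $T:M\to M$ be a dynamical system which is seen only through the values of an observable $h:M\to\R$ along one orbit. The method of delays models the system by the images of this orbit under the map
\[ \phi_{h,k}(x)=(h(x),h(Tx),\ldots,h(T^{k-1}x)). \]
Takens \cite{T81} proved that $\phi_{h,k}$ is generically an embedding if $k>2\dim M$, and \cite{SYC91} replaced $\dim M$ by the box dimension of the attractor. Fewer delays suffice to recover almost every state with respect to an ergodic measure $\mu$. For a typical observable, $\phi_{h,k}$ is injective on a set of full measure if $k>\dim_H\mu$ \cite{BGS20}, in line with a conjecture of \cite{SSOY98}, and it is not if $k<\dim_H\mu$ \cite{BGS24}. Thus, when $d=\dim_H\mu$ is not an integer, the optimal delay length is $\lfloor d\rfloor+1$.

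In practice $k$ is chosen from the data, very often by the FNN algorithm of Kennel, Brown and Abarbanel \cite{KBA92}. Its first rigorous analysis is due to \'Spiewak \cite{S26}. He proved that for long time series and a large tolerance the output is at most $\dim M+1$ (at most $\dim M$ if $\supp\mu$ has zero volume), and that it is at least $\dim_H\mu$ if correlations decay super-polynomially. He left open the behaviour of the algorithm between these bounds, and the role of the mixing assumption. The gap is widest in the situation for which the method is intended: a low-dimensional attractor in a phase space of high dimension.

\subsection{Summary of the results}

We close this gap for hyperbolic SRB measures, the standard model of the statistics of a chaotic attractor. The transition takes place at $k=d$, whatever the dimension of $M$, and no mixing is needed. Table \ref{table} lists the results for a series of length $n$.

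\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{delays} & \textbf{tolerance} & \textbf{proportion of FNNs} & \textbf{extra assumption}\\ \hline
$k<d$ & fixed, or $n^\theta$ with $\theta<1/k$ & $\to1$ (Theorem \ref{thm:div}) & none\\ \hline
$k>d$ & fixed and large & small (Theorem \ref{thm:conv}) & simple negative exponents\\ \hline
$k>d$ & $n^\theta$ with $\theta>0$ & $\to0$ (Theorem \ref{thm:grow}) & none\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The FNN algorithm for an ergodic hyperbolic SRB measure of dimension $d$.}\label{table}
\end{table}

\subsection{The algorithm: precise formulation}

Write $x_i=T^ix$ and $y_i=\phi_{h,k}(x_i)$ for $0\le i<n$. Let $\sigma_n$ be the empirical standard deviation of $h(x_0),\ldots,h(x_{n+k-1})$.

\begin{defn}
An index $j\ne i$, $0\le j<n$, is a \textbf{nearest neighbour} of $i$ if it minimizes $\|y_i-y_j\|$. Given a tolerance $R>0$ and a threshold $A>0$, it is \textbf{false} if
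\[ |h(x_{i+k})-h(x_{j+k})|>R\|y_i-y_j\| \quad\text{or}\quad |h(x_{i+k})-h(x_{j+k})|>A\sigma_n. \]
Let $F_k(n,R,A)$ be the proportion of $i<n$ whose nearest neighbour is false. Given $p\in(0,1)$, the \textbf{output} $\hat k(n,R,A,p)$ is the least $k$ with $F_k(n,R,A)<p$.
\end{defn}

This is the version studied in \cite{S26}. Our results hold however ties are broken.

\subsection{Main results}

Let $M\subset\R^N$ be a compact smooth manifold. An ergodic measure is \textbf{SRB} if it has a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. Throughout the paper one of the following holds.
\begin{itemize}
\item[(diff)] $T$ is a $C^2$ diffeomorphism of $M$, and $\mu$ is an ergodic SRB measure with no zero exponent.
\item[(flow)] $(\varphi_t)$ is the flow of a $C^2$ vector field on $M$, and $\mu$ is an ergodic SRB measure whose zero exponent has multiplicity one. We set $T=\varphi_\tau$, where the sampling time $\tau$ is uniformly distributed in a fixed interval $[\tau_1,\tau_2]$, $0<\tau_1<\tau_2$.
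\end{itemize}
Put $d=\dim_H\mu$ and let $k\le\dim M+1$. Fix any Lipschitz $h:M\to\R$. The algorithm is run with the observable $h_\alpha$, obtained by adding to $h$ a polynomial on $\R^N$ of degree at most $2\dim M+3$ whose coefficient vector $\alpha$ is uniformly distributed in the unit ball. The initial state $x$ has law $\mu$. The symbols $\PP$ and $\E$ refer to the independent choice of $\alpha$, $x$ and, for flows, $\tau$.

\begin{thm}[Convergence with a fixed tolerance]\label{thm:conv}
Assume that the negative Lyapunov exponents of $\mu$ are simple. If $k>d$, then for every $A>0$
\[ \lim_{R\to\infty}\ \limsup_{n\to\infty}\ \E F_k(n,R,A)=0. \]
\end{thm}

\begin{thm}[Divergence]\label{thm:div}
If $k<d$ and $0<\theta<1/k$, then $F_k(n,n^\theta,A)\to1$ in probability for every $A>0$. In case \emph{(diff)} the convergence is almost sure. The same holds with any fixed $R$ in place of $n^\theta$.
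\end{thm}

\begin{thm}[Convergence with a growing tolerance]\label{thm:grow}
If $k>d$ and $\theta>0$, then $F_k(n,n^\theta,A)\to0$ in probability for every $A>0$. In case \emph{(diff)} the convergence is almost sure.
\end{thm}

Applying these theorems to $k=1,\ldots,\lfloor d\rfloor+1$ identifies the output.

\begin{cor}\label{cor:out}
Let $d$ not be an integer, and fix $A>0$ and $p\in(0,1)$.
\begin{enumerate}
\item If the negative exponents are simple, then
\[ \lim_{R\to\infty}\ \liminf_{n\to\infty}\ \PP\big(\hat k(n,R,A,p)=\lfloor d\rfloor+1\big)=1. \]
\item If $0<\theta\le1/\dim M$, then $\PP(\hat k(n,n^\theta,A,p)=\lfloor d\rfloor+1)\to1$. In case \emph{(diff)}, almost surely $\hat k(n,n^\theta,A,p)=\lfloor d\rfloor+1$ for all large $n$.
\end{enumerate}
If $d$ is an integer, the same holds with the conclusion $\hat k\in\{d,d+1\}$.
\end{cor}

Since $h$ is arbitrary, the almost sure statements hold for a prevalent Lipschitz or $C^r$ observable in the sense of \cite{HSY92}.

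Theorem \ref{thm:conv} rests on a geometric property of SRB measures. Let
\[ r_n(x)=\inf\{r:\mu(B(x,r))\ge1/n\}. \]
This is the scale at which one expects the nearest neighbour of $x$ among $n$ sample points.

\begin{thm}[Growth of balls]\label{thm:balls}
Assume that the negative exponents of $\mu$ are simple. For all $s>d$ and $\eta>0$ there is $C$ such that, for every large $n$, the points $x$ satisfying
\[ \mu(B(x,r))\le\frac Cn\Big(\frac r{r_n(x)}\Big)^s\quad\text{for all } r\ge r_n(x) \]
form a set of measure at least $1-\eta$.
\end{thm}

\subsection{Relation to earlier work}

The existence of the pointwise dimension \cite{Led87,BPS99} gives the bound in Theorem \ref{thm:balls} only with $C$ replaced by $n^{o(1)}$. This loss is harmless for a growing tolerance but not for a fixed one. A fixed tolerance tests $\mu$ on a bounded range of scales above $r_n(x)$, and the pointwise dimension says nothing about such a range. The closest results known to us are those on the uniform entropy dimension of self-similar and self-affine measures \cite{Hoc14,HR22}, which concern most scales. Theorem \ref{thm:balls} concerns every large $n$, at a scale which depends on the point.

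The proof compares two estimates. The first covers the image of a ball under $T^L$, as in \cite{DO80,Led81}. The second bounds the mass of each piece of the cover by decomposing $\mu$ into nearly straight segments along each stable Oseledets direction. It uses the transverse measures of Ledrappier and Young \cite{LY85b}, and follows the idea, used in \cite{Hoc14,HR22}, of bounding a measure through its components. Similar elongated sets appear in \cite{BO24}. By Pesin's entropy formula the two estimates balance, and this relates $r_n$ at different points of an orbit. An argument with Pliss times \cite{Pli72} then shows that $\log r_n$ has no drift along orbits, which turns the relation into a statement about a single point.

To pass from $\mu$ to the time series, we use polynomial perturbations as in \cite{SYC91,S26}. Absolute continuity of the stable holonomy replaces decay of correlations, and Stone's lemma \cite{Sto77} lets us discard atypical neighbours.

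\subsection{Discussion of the results and assumptions}

The convergence in Theorem \ref{thm:conv} is in the mean. This is weaker than the almost sure convergence proved in \cite{S26} for $k>\dim M$, and we do not know whether the almost sure version holds for all $k>d$. Simplicity of the exponents enters only through Lemmas \ref{lem:psi}--\ref{lem:seg}, and only for those exponents whose partial dimension $\gamma_i$ (Section \ref{sec:LY}) is positive. We do not know whether it can be dropped. The case $k=d$, noisy data and rates of convergence are not treated.

\section{Definitions and preliminaries}

Distances are Euclidean, balls are closed, and $D=\diam M$. The letters $C,c$ denote positive constants which may change from line to line. In case (flow), Sections 2 and 3 are statements about $\mu$, and there $T$ denotes one fixed ergodic time-$t$ map. All but countably many $t$ give such a map.

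We extend $DT^L(x)$, $L\ge1$, to $\R^N$ by zero on the normal space. Fix $K>1$ such that $T$ and $T^{-1}$ are $K$-Lipschitz and
\begin{equation}\label{eq:lin}
\|T^Lx'-T^Lx-DT^L(x)(x'-x)\|\le K^L\|x'-x\|^2\qquad(x,x'\in M,\ L\ge1).
\end{equation}

\subsection{Exponents, entropy and dimension}\label{sec:LY}

Let $\chi_1\ge\chi_2\ge\cdots$ be the Lyapunov exponents listed with multiplicity, and $\lambda_*$ the least modulus of a non-zero exponent. Let $d_u\ge1$ and $d_c\in\{0,1\}$ be the numbers of positive and of zero exponents, and put $d_{cu}=d_u+d_c$. The entropy $\ent$ of $\mu$ equals $\chi_1+\cdots+\chi_{d_u}$ \cite{LS82}.

Let $-\lambda_1<\cdots<-\lambda_q$ be the distinct negative exponents, with Oseledets spaces $E_1,\ldots,E_q$. Write $\pi_i(x):\R^N\to E_i(x)$ for the projection along the other Oseledets spaces and the normal space. The strong stable manifolds are
\[ W^i(x)=\{w:\limsup_{n\to\infty}\tfrac1n\log\|T^nw-T^nx\|\le-\lambda_i\}. \]
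We set $\lambda_0=\infty$ and $W^0(x)=\{x\}$. Call a measurable partition $\xi$ \textbf{$i$-adapted} if $T\xi$ refines $\xi$ and, for a.e.\ $x$, the atom $\xi(x)$ is a neighbourhood of $x$ in $W^i(x)$. We write $I(\cdot\mid\cdot)$ and $H(\cdot\mid\cdot)$ for conditional information and entropy.

\begin{thm}[{\cite[Theorems C, C$'$, F and Section 9]{LY85b}, applied to $T^{-1}$}]\label{thm:LY}
There are $i$-adapted partitions $\xi_i$ whose atoms are relatively compact in their leaves. Put $\ent_0=0$, $\ent_i=H(T\xi_i\mid\xi_i)$ and $\gamma_i=(\ent_i-\ent_{i-1})/\lambda_i$. Then $0\le\gamma_i\le\dim E_i$ and $\sum_i\gamma_i\lambda_i=\ent$. The conditional measures on $\xi_q$ have local dimension $d_s=\sum_i\gamma_i$ almost everywhere, and the upper local dimension of $\mu$ is at most $d_{cu}+d_s$.
\end{thm}

\begin{lem}\label{lem:indep}
Every $i$-adapted partition $\xi$ satisfies $H(T\xi\mid\xi)=\ent_i$.
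\end{lem}

\begin{proof}
It suffices to compare $\xi$ with an adapted refinement $\xi'$. Modulo a null set, an atom of $\xi$ contains countably many atoms of $\xi'$, so $g=I(\xi'\mid\xi)$ is finite a.e. Expanding $I(T\xi'\mid\xi)$ in two ways gives $I(T\xi\mid\xi)+g\circ T^{-1}=g+I(T\xi'\mid\xi')$. Now compare Birkhoff averages along the returns to a set on which $g$ is bounded.
\end{proof}

\subsection{Pesin sets}

Let $W^s=W^q$. Let $W^{cu}$ denote the unstable manifolds in case (diff) and the weak unstable manifolds in case (flow). We need three standard facts: the stable manifold theorem, the absolute continuity of the stable holonomy with bounded Jacobians on Pesin sets \cite[Chapters 7 and 8]{BP07}, and the continuity and positivity of the SRB densities \cite[Corollary 6.1.4]{LY85a}. We use them in the following form.

\begin{prop}\label{prop:pesin}
For every $\eta>0$ there are measurable partitions $\xi^s=T^j\xi_q$ (for some $j$) and $\xi^{cu}$, and finitely many disjoint sets $\Lambda_l$ of positive measure whose union $\Lambda$ has measure greater than $1-\eta$, such that the following hold for $z,z'$ in the same $\Lambda_l$.
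\begin{enumerate}
\item $\xi^s(z)\subset W^s_\loc(z)$ and $\xi^{cu}(z)\subset W^{cu}_\loc(z)$. The discs $W^{cu}_\loc(z')$ and $W^s_\loc(z)$ meet at one point $[z',z]$, and $\|w-[z',z]\|\le C\|w-w'\|$ for $w\in W^s_\loc(z)$, $w'\in W^{cu}_\loc(z')$.
\item The conditional measures on $\xi^{cu}$ satisfy $C^{-1}r^{d_{cu}}\le\mu_z^{cu}(B(z,r))\le Cr^{d_{cu}}$ for $r\le D$.
\item The image of $\mu_z^{cu}|_{\Lambda_l}$ under $w\mapsto[z',w]$ is at most $C\mu^{cu}_{z'}$.
\item The forward images of $W^s_\loc(z)$ at time $t$ have diameter at most $Ce^{-ct}$. In case \emph{(diff)}, so do the backward images of $W^{cu}_\loc(z)$. In case \emph{(flow)}, for $w,w'\in W^{cu}_\loc(z)$ there is $|t'|\le1$ with $\|\varphi_{-t}w-\varphi_{t'-t}w'\|\le Ce^{-ct}$ for all $t\ge0$.
\end{enumerate}
\end{prop}

To obtain this form, take $\Lambda$ inside a Pesin set, so that $\xi^{cu}(z)$ contains a ball of fixed radius in its leaf and the density on this ball lies between $C^{-1}$ and $C$. Then cut $\Lambda$ into pieces much smaller than that radius.

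The next lemma is due to \cite{Led87,BPS99} for diffeomorphisms. We give the classical argument, which also covers flows.

\begin{lem}\label{lem:dim}
The local dimension of $\mu$ exists a.e.\ and equals $d=d_{cu}+d_s$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:LY} only the lower bound is needed. Fix $w_0\in\Lambda_l$. Let $\hat\mu$ be the image under $z\mapsto[z,w_0]$ of the finite measure $\mu_z^{cu}(\Lambda_l)^{-1}d\mu(z)$ on $\Lambda_l$. For $w\in\xi^s(w_0)$, properties (1) and (2) give
\[ \mu(\Lambda_l\cap B(w,r))=\int_{\Lambda_l}\frac{\mu_z^{cu}(\Lambda_l\cap B(w,r))}{\mu_z^{cu}(\Lambda_l)}\,d\mu(z)\le Cr^{d_{cu}}\hat\mu(B(w,Cr)). \]
Let $\mu^s$ be the conditional measure on $\xi^s(w_0)$. By Besicovitch's differentiation theorem, $\hat\mu(B(w,r))=O(\mu^s(B(w,r)))$ as $r\to0$ for $\mu^s$-a.e.\ $w$. Theorem \ref{thm:LY} and the density theorem for $\Lambda_l$ finish the proof.
\end{proof}

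\begin{lem}\label{lem:rd}
For a.e.\ $w$ there is $C(w)$ such that $\mu(B(w,r))\le C(w)\frac r{r'}\mu(B(w,r'))$ whenever $0<r\le r'\le D$.
\end{lem}

\begin{proof}
We may assume $r\le r'/2$. If $z\in\Lambda\cap B(w,r)$, then (2) gives $\mu^{cu}_z(B(w,r))\le C\frac r{r'}\mu_z^{cu}(B(w,r'))$. Integrating over the atoms that meet $\Lambda\cap B(w,r)$ yields $\mu(\Lambda\cap B(w,r))\le C\frac r{r'}\mu(B(w,r'))$. For a.e.\ $w\in\Lambda$ the ratio $\mu(\Lambda\cap B(w,r))/\mu(B(w,r))$ is bounded below.
\end{proof}

\subsection{Two auxiliary lemmas}

\begin{lem}[{\cite[Section 4.1]{LY85a}}]\label{lem:diffn}
Let $\nu$ be a probability measure on a Lebesgue space, $\psi$ a real measurable function and $\mathcal P$ a countable partition of finite entropy. Put $I_r(z)=-\log\nu\big(\mathcal P(z)\,\big|\,|\psi-\psi(z)|\le r\big)$. Then $I_r\to I_\nu(\mathcal P\mid\psi)$ a.e.\ as $r\to0$, and $\int\sup_rI_r\,d\nu\le H_\nu(\mathcal P)+C$ with an absolute constant $C$.
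\end{lem}

The second lemma is a form of Barron's likelihood ratio inequality \cite{Bar85}.

\begin{lem}\label{lem:barron}
Let $\cB'$ refine $\cB$, both countable partitions. Let $\nu_y$ be the conditional measures of $\mu$ on any measurable partition, and let $\lambda>0$. Outside a set of measure at most $1/\lambda$,
\[ \frac{\mu(\cB'(y))}{\mu(\cB(y))}\le\lambda\,\frac{\nu_y(\cB'(y))}{\nu_y(\cB(y))}. \]
\end{lem}

\begin{proof}
Divide the left side by the fraction on the right and integrate against a conditional measure $\nu$. The result is at most $\sum_{B\in\cB}\nu(B)\sum_{B'\subset B}\mu(B')/\mu(B)\le1$. Apply Markov's inequality.
\end{proof}

\section{Growth of the measure of balls}

In this section $\dim E_i=1$ whenever $\gamma_i>0$.

\subsection{A smoothed nearest neighbour scale}

Put $P=2N+1$ and, for $x\in\R^N$,
\[ V(x,r)=\int\min\Big(1,\frac r{\|x-y\|}\Big)^Pd\mu(y)=P\int_1^\infty\mu(B(x,\lambda r))\lambda^{-P-1}\,d\lambda. \]
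From the definition, for $\lambda\ge1$,
\begin{equation}\label{eq:V}
\mu(B(x,r))\le V(x,r)\le V(x',r+\|x-x'\|),\qquad V(x,\lambda r)\le\lambda^PV(x,r).
\end{equation}
For $x\in M$ we also have $V(T^{\pm1}x,Kr)\ge V(x,r)$, and $V(x,r)\ge(r/D)^P$ if $r\le D$. Since $\mu$ has no atoms, for $u\ge1$ there is a unique $\rho_u(x)>0$ with $V(x,\rho_u(x))=e^{-u}$. Put $t_u=-\log\rho_u$. The function $\rho_u$ is $1$-Lipschitz, and on $M$
\begin{equation}\label{eq:rho}
\rho_u\le De^{-u/P},\qquad|t_u\circ T-t_u|\le\log K,\qquad t_u/u\to1/d\ \text{ a.e.}
\end{equation}
The limit follows from Lemma \ref{lem:dim}, because $P>d$. Moreover, for a.e.\ $w$,
\begin{equation}\label{eq:rdV}
V(w,r)\le C(w)\frac r{r'}V(w,r')\qquad(0<r\le r'\le D).
\end{equation}
Indeed, Lemma \ref{lem:rd} applies directly to the range $\lambda\le D/r'$ of the integral. On the remaining range it gives $\mu(B(w,\lambda r))\le C(w)\lambda r$, so this range contributes at most $C(w)r(r')^{P-1}$.

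Let $\cQ_u$ be the partition of $\R^N$ into the maximal dyadic cubes $Q$ with $\diam Q\le\frac12\inf_Q\rho_u$. For $x\in Q\in\cQ_u$,
\begin{equation}\label{eq:whitney}
2\diam Q\le\rho_u(x)\le6\diam Q,\qquad\mu(Q)\le e^{-u}.
\end{equation}

\begin{lem}\label{lem:count}
For every $\eta>0$ there are a set $G$ with $\mu(G)>1-\eta$ and a constant $C$ such that, for all $u\ge1$, we have $\rho_u\ge e^{-u}/C$ on $G$, and at most $Ce^u$ cubes of $\cQ_u$ meet $G$.
\end{lem}

\begin{proof}
Let \eqref{eq:rdV} hold with a uniform constant on a set $G_1$ of measure greater than $1-\eta$. By the density theorem there is $G\subset G_1$ with $\mu(G)>1-\eta$ and $\mu(G_1\cap B(x,r))\ge c\mu(B(x,r))$ for all $x\in G$, $r>0$. The first claim is \eqref{eq:rdV} with $r'=D$.

For each cube $Q$ meeting $G$ pick $x_Q\in Q\cap G$. Put $r_Q=\rho_u(x_Q)$ and $D_Q(w)=1+\|x_Q-w\|/r_Q$. The two formulas for $V$ give $ce^{-u}\le\int_{G_1}(2/D_Q)^Pd\mu$. It therefore suffices to bound $\sum_QD_Q(w)^{-P}$ uniformly in $w\in G_1$ and $u$.

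By \eqref{eq:V}, $D_Q^{-P}\le e^uV(w,r_Q)\le D_Q^P$. Suppose $2^a\le r_Q/\rho_u(w)<2^{a+1}$ with $a\in\Z$. Comparing $V(w,r_Q)$ with $V(w,\rho_u(w))=e^{-u}$ by \eqref{eq:rdV} gives $D_Q^{-P}\le C2^{-|a|}$. Hence $D_Q^{-P}\le C2^{-|a|/2}D_Q^{-P/2}$. The cubes with a given $a$ are disjoint and of comparable size, and $P/2>N$, so the sum of $D_Q^{-P/2}$ over them is bounded. Now sum over $a$.
\end{proof}

\subsection{General version of Theorem \ref{thm:balls}}

\begin{thm}\label{thm:gen}
For all $s>d$ and $\eta>0$ there is $C$ such that, for every large $u$, the points $x$ satisfying
\[ \mu(B(x,r))\le Ce^{-u}(r/\rho_u(x))^s\quad\text{for all } r\ge\rho_u(x) \]
form a set of measure at least $1-\eta$.
\end{thm}

Theorem \ref{thm:balls} follows with $u=\log n$. Indeed, $\rho_u\le r_n$ by \eqref{eq:V}. By Lemma \ref{lem:count}, outside a set of small measure we have $\mu(B(x,\rho_u(x)))\ge\mu(\cQ_u(x))\ge c/n$, and then Lemma \ref{lem:rd} gives $r_n\le C\rho_u$.

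Theorem \ref{thm:gen} is deduced from two propositions. Put $\delta=\lambda_*/4$ and
\[ \Pi_u(B)=\{y:t_u(y)\le t_u(T^{-j}y)+\delta j+B\text{ for all } j\ge0\}. \]

\begin{prop}\label{prop:key}
Let $\eps,\eta>0$ and $B\ge0$. There are a set $G$ with $\mu(G)>1-\eta$, constants $L_0\in\mathbb N$ and $c>0$, and for every large $u$ a set $Y_u\subset\Pi_u(B)$ with $\mu(\Pi_u(B)\setminus Y_u)<\eta$, such that
\begin{equation}\label{eq:key}
t_u(T^Lx)-t_{u-v}(x)\ge v/d-\eps L
\end{equation}
whenever $x\in G$, $T^Lx\in Y_u$, and $L,v$ are integers with $L_0\le L\le cu$ and $0\le v\le\delta L$.
\end{prop}

\begin{prop}\label{prop:drift}
For all $\eps,\eta>0$ there is $B$ such that, for every large $u$, both $\Pi_u(B)$ and the set
\begin{equation}\label{eq:drift}
\{x:t_u(T^Lx)\le t_u(x)+\eps L+B\text{ for all } L\ge0\}
\end{equation}
have measure greater than $1-\eta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
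Choose $\eps$ with $1/d-4\eps/\delta\ge1/s$. Take $B$ from Proposition \ref{prop:drift}, and then $G,L_0,c,Y_u$ from Proposition \ref{prop:key}. Thus $\mu(Y_u)>1-2\eta$. By the maximal ergodic theorem, outside a set of measure $4\eta$ the following holds for every $J\ge1$: fewer than half of the points $x,\ldots,T^{2J-1}x$ lie outside $Y_u$. Hence $T^Lx\in Y_u$ for some $J\le L<2J$.

Let such an $x$ also belong to $G$ and to \eqref{eq:drift}. Given an integer $v\ge0$, take $J=L_0+\lceil v/\delta\rceil$. If $2J\le cu$, then \eqref{eq:key} and \eqref{eq:drift} give $t_u(x)-t_{u-v}(x)\ge v/d-4\eps J-B$, and so
\begin{equation}\label{eq:window}
t_u(x)-t_{u-v}(x)\ge v/s-C_0
\end{equation}
with $C_0\ge0$ independent of $u$ and $v$. This covers $0\le v\le c'u$ for some $c'>0$.

Put $\eps'=\frac12c'(1/d-1/s)$. By \eqref{eq:rho}, outside a further set of measure $\eta$ we have $|t_w(x)-w/d|\le\eps'w+C$ for all $w\ge1$. After increasing $C_0$, this gives \eqref{eq:window} for $c'u\le v\le u-1$.

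Given $r\ge\rho_u(x)$, let $v$ be the least integer with $e^{v/s-C_0}\ge r/\rho_u(x)$. If $v\le u-1$, then $r\le\rho_{u-v}(x)$ and $\mu(B(x,r))\le e^{v-u}$. Otherwise $\mu(B(x,r))\le1\le e^{v-u+1}$. In both cases the required bound holds. The excluded set has measure at most $7\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proof of Proposition \ref{prop:drift}}

We use Proposition \ref{prop:key} with $B=0$ and $v=0$. Write $t=t_u$ and $\kappa=\log K$, and define
\[ \bar t(y)=\inf_{j\ge0}\big(t(T^{-j}y)+\delta j\big). \]
This function is bounded and $|\bar t\circ T-\bar t|\le\kappa$. We have $\Pi_u(B)=\{t\le\bar t+B\}$ and $\Pi_u(0)=\{t=\bar t\}$. Also $\bar t(Ty)=\bar t(y)+\delta$ unless $Ty\in\Pi_u(0)$. We first show that
\begin{equation}\label{eq:L1}
\lim_{L\to\infty}\ \limsup_{u\to\infty}\ \frac1L\int|\bar t\circ T^L-\bar t|\,d\mu=0.
\end{equation}

Fix $\eps,\eta>0$ and $L\ge L_0$, and let $u$ be large. For $x\in G$, let $j$ be the last time in $[L_0,L]$ with $T^jx\in Y_u$, or $j=0$ if there is none. If $j>0$, then \eqref{eq:key} gives $\bar t(T^jx)=t(T^jx)\ge t(x)-\eps L$. So in both cases $\bar t(T^jx)\ge\bar t(x)-\eps L$. After time $j$, the function $\bar t$ can decrease along the orbit only before time $L_0$ or at visits to $\Pi_u(0)\setminus Y_u$. Therefore
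\[ \bar t(x)-\bar t(T^Lx)\le\eps L+\kappa L_0+\kappa\,\#\{1\le l\le L:T^lx\in\Pi_u(0)\setminus Y_u\}. \]
For $x\notin G$ the left side is at most $\kappa L$. Hence its positive part has integral at most $\eps L+\kappa L_0+2\kappa\eta L$. Its own integral is zero, and \eqref{eq:L1} follows.

If none of $Tx,\ldots,T^Lx$ lies in $\Pi_u(0)$, then $\bar t(T^Lx)-\bar t(x)=\delta L$. By \eqref{eq:L1}, for a suitable $L$ this event has measure less than $\eta$ for all large $u$. On its complement, $T^Lx\in\Pi_u(2\kappa L)$. This proves the assertion about $\Pi_u(B)$.

If $x$ and $T^Lx$ both lie in $\Pi_u(B)$, the increments of $t$ and $\bar t$ between them differ by at most $B$. Together with $|t\circ T^L-t|\le\kappa L$, this shows that \eqref{eq:L1} also holds with $t$ in place of $\bar t$. Choose $L$ with $\int|t\circ T^L-t|\,d\mu<\eps\eta L$ for all large $u$. By the maximal ergodic theorem for $T^L$, outside a set of measure less than $\eta$ we have $t(T^{JL}x)\le t(x)+\eps JL$ for all $J\ge0$. This gives \eqref{eq:drift} with $B\ge\kappa L$. \qed

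\subsection{Decomposition into segments}

Fix $i$ with $\gamma_i>0$. For $n\in\Z$ put $J_n(z)=\|DT^n(z)|_{E_i(z)}\|$. As $E_i$ is a line, $J_n$ is a multiplicative cocycle. Let $\mu^n_z$ denote the conditional measures on $T^n\xi_i$.

\begin{lem}\label{lem:psi}
There is $\beta>0$ such that for a.e.\ $z$ there is a map $\psi_z:W^i(z)\to E_i(z)$, bounded on compact sets, with
\begin{equation}\label{eq:psi}
T^nw-T^nz=DT^n(z)\psi_z(w)+O\big(J_n(z)^{1+\beta}\big)\qquad(n\ge0),
\end{equation}
uniformly for $w$ in compact subsets of $W^i(z)$. Moreover, $\psi_z(w)=0$ if and only if $w\in W^{i-1}(z)$.
\end{lem}

\begin{proof}
Put $v_n=T^nw-T^nz$ and $g_n=v_{n+1}-DT(T^nz)v_n$. Then $\|v_n\|\le e^{-\lambda_in+o(n)}$ uniformly on compact sets, and $\|g_n\|\le K\|v_n\|^2$. Let $p_n$ be the projection at $T^nz$ onto the Oseledets spaces with exponents at least $-\lambda_i$, along the remaining ones and the normal space. We use the Oseledets--Pesin estimates, whose constants grow subexponentially along the orbit of $z$. They show that the series
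\[ v=p_0v_0+\sum_{l\ge0}DT^{-l-1}p_{l+1}g_l \]
converges, and that both
\begin{align*}
p_nv_n-DT^nv&=-\sum_{l\ge n}DT^{n-l-1}p_{l+1}g_l,\\
(1-p_n)v_n&=DT^n(1-p_0)v_0+\sum_{l<n}DT^{n-l-1}(1-p_{l+1})g_l
\end{align*}
are $O(e^{-\lambda n})$ for every $\lambda<\min(\lambda_{i-1},2\lambda_i)$. In particular $DT^nv$ decays at rate at least $\lambda_i$, so $v\in E_i(z)$. Set $\psi_z(w)=v$. Since $J_n(z)=e^{-\lambda_in+o(n)}$, we get \eqref{eq:psi}.

If $w\in W^{i-1}(z)$, then clearly $v=0$. Conversely, if $v=0$, then $v_n$ decays at some rate $\lambda>\lambda_i$. The same two formulas improve this rate to $\min(\lambda_{i-1},2\lambda)$. Iterating gives $w\in W^{i-1}(z)$. For $i=1$, super-exponential decay forces $w=z$, because $T^{-1}$ is Lipschitz.
\end{proof}

The following is the transverse dimension estimate of \cite[Section 11]{LY85b}. We prove it for the coordinate $\psi_z$.

\begin{lem}\label{lem:frost}
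Let $0<\gamma<\gamma_i$ and $a\in\Z$. For a.e.\ $z$ there is $C(z,a)$ with $\mu_z^a\{\|\psi_z\|\le r\}\le C(z,a)r^\gamma$ for all $r>0$.
\end{lem}

\begin{proof}
By \eqref{eq:psi}, $\|\psi_z(w)\|=\lim_n\|T^nw-T^nz\|/J_n(z)$. Hence
\begin{equation}\label{eq:equiv}
\|\psi_{Tz}(Tw)\|=J_1(z)\|\psi_z(w)\|,
\end{equation}
and it suffices to treat $a=0$. Choose measurably a typical point $z_0$ in each atom of $\xi_i$. For typical $z$ and any $w$ in that atom,
\[ \|\psi_{z_0}(w)-\psi_{z_0}(z)\|=\lim_n\|T^nw-T^nz\|/J_n(z_0). \]
Both limits exist for all $w\in W^i(z)$, and both vanish exactly on $W^{i-1}(z)$. So they differ by a positive factor independent of $w$. Thus the sets $\{\|\psi_z\|\le r\}$ are preimages under $\psi_{z_0}$ of intervals centred at $\psi_{z_0}(z)$.

The level sets of $\psi_{z_0}$ form the measurable partition $\hat\xi(z)=\xi_i(z)\cap W^{i-1}(z)$. It is $(i-1)$-adapted and $T\hat\xi=\hat\xi\vee T\xi_i$. By Lemma \ref{lem:indep}, $H(T\xi_i\mid\hat\xi)=\ent_{i-1}$ (for $i=1$, $\hat\xi$ is the partition into points). Put
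\[ I=I(T\xi_i\mid\xi_i),\qquad I_r(z)=-\log\mu_z^0\big((T\xi_i)(z)\,\big|\,\|\psi_z\|\le r\big),\qquad I^*_r=\sup_{r'\le r}I_{r'}. \]
Lemma \ref{lem:diffn} on each atom and dominated convergence give $\int I_r^*\,d\mu\to\ent_{i-1}$ as $r\to0$.

Let $f_z(r)=\mu_z^0\{\|\psi_z\|\le r\}$. Computing the $\mu^0_z$-measure of $(T\xi_i)(z)\cap\{\|\psi_z\|\le r\}$ in two ways, using \eqref{eq:equiv}, we find
\[ f_z(r)=e^{I_r(z)-I(z)}f_{T^{-1}z}\big(rJ_{-1}(z)\big). \]
Fix $r_0>0$ and iterate this as long as $rJ_{-l}(z)\le r_0$, which is for $(1+o(1))\lambda_i^{-1}\log(1/r)$ steps. Birkhoff's theorem gives
\[ \liminf_{r\to0}\frac{\log f_z(r)}{\log r}\ge\frac{\ent_i-\int I^*_{r_0}\,d\mu}{\lambda_i}. \]
The right side tends to $\gamma_i$ as $r_0\to0$.
\end{proof}

Let $u$ be so large that $\rho_u<1$ on $M$. For a.e.\ $y$, let $m$ be the least integer $m\ge0$ with $J_m(T^{-m}y)\le\rho_u(y)$. We call $z=T^{-m}y$ the \textbf{$i$-th origin} of $y$ at level $u$. Then
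\begin{equation}\label{eq:origin}
\rho_u(y)/K\le J_m(z)\le\rho_u(y).
\end{equation}

\begin{lem}\label{lem:seg}
Let $0<\gamma<\gamma_i$. There is a measurable, a.e.\ finite function $C_i$, independent of $u$, and for every large $u$ a measurable partition whose conditional measures $\nu_y$ have the following properties for a.e.\ $y$.
\begin{enumerate}
\item $\diam\supp\nu_y\le\frac12\min_{\supp\nu_y}\rho_u$.
\item Let $z$ be the $i$-th origin of $y$, and suppose that $\rho:=\rho_u(y)\le1/C_i(z)$. Then $\supp\nu_y$ lies within $C_i(z)\rho^{1+\beta}$ of the line $y+E_i(y)$, and
\[ \nu_y(B(y,r))\le C_i(z)(r/\rho)^\gamma\quad\text{for } r\ge\rho^{1+\beta}. \]
\end{enumerate}
\end{lem}

\begin{proof}
The sets $S_n(y)=\supp\mu^n_y$ contain $y$ and decrease with $n$. Their diameters tend to zero, by relative compactness of the atoms of $\xi_i$ and recurrence. Let $n(y)$ be the first $n\ge0$ with $\diam S_n(y)\le\frac12\min_{S_n(y)}\rho_u$. This condition is monotone in $n$ and depends only on $(T^n\xi_i)(y)$. So the sets $(T^{n(y)}\xi_i)(y)$ form a measurable partition with conditional measures $\nu_y=\mu_y^{n(y)}$, and (1) holds.

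By \eqref{eq:equiv}, Lemma \ref{lem:frost} and recurrence, for a.e.\ $z$ there are integers $a_1,a_2\ge0$, depending only on $z$, such that
\[ \mu_z^{a_1}\{\|\psi_z\|\le1/10\}=1,\qquad\mu_z^{-a_2}\{\|\psi_z\|\le2K\}<1. \]
Let $y=T^mz$ have origin $z$, and note that $\mu_y^{m+a}=T^m_*\mu_z^a$. If $\rho$ is small enough in terms of $z$, then $m\ge a_2$. Moreover, \eqref{eq:psi} and \eqref{eq:origin} then show that $S_{m+a_1}(y)\subset B(y,\rho/5)$ and that $\diam S_{m-a_2}(y)>\rho$. Since $\rho_u$ is $1$-Lipschitz, it follows that $-a_2<n(y)-m\le a_1$.

Thus $\nu_y=T^m_*\mu_z^a$ for one of finitely many values of $a$ determined by $z$. The first claim of (2) now follows from \eqref{eq:psi}. If $\|T^mw-y\|\le r$ and $r\ge\rho^{1+\beta}$, then \eqref{eq:psi} and \eqref{eq:origin} give $\|\psi_z(w)\|\le C(z)r/\rho$. Lemma \ref{lem:frost} gives the second claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

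We may assume $\eps\le\delta$. Let $\mathcal I=\{i:\gamma_i>0\}$. Fix $0<\omega<\min(\delta,\min_{\mathcal I}\gamma_i)$, small in terms of $\eps$ as specified at the end. Apply Lemma \ref{lem:seg} for each $i\in\mathcal I$ with $\gamma=\gamma_i-\omega$.

Choose $G$ with $\mu(G)>1-\eta/3$ such that the conclusions of Lemma \ref{lem:count} hold and, for $x,y\in G$ and $L\ge0$:
\begin{itemize}
\item[(G1)] the $j$-th singular value of $DT^L(x)$ is at most $Ce^{(\chi_j+\omega)L}$;
\item[(G2)] $\|\pi_i(y)DT^L(T^{-L}y)\|\le Ce^{-(\lambda_i-\omega)L}$;
\item[(G3)] $\|\pi_i(x)-\pi_i(y)\|\le C\|x-y\|^\beta$.
\end{itemize}
The first two properties come from the Oseledets theorem. The third holds, after decreasing $\beta$, because the Oseledets spaces are H\"older continuous on sets of measure arbitrarily close to one \cite{ABF16}. From now on, constants may depend on $G,B,\omega,\eta$, but not on $u,L,v$.

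\medskip\noindent\emph{Step 1: the origins are typical.}
Suppose that $y=T^mz$ and $y'=T^{m+j}z$, $j>0$, both lie in $G\cap\Pi_u(B)$ and have the same $i$-th origin $z$. By \eqref{eq:origin} and (G2) at $y'$,
\[ t_u(y')\ge t_u(y)+(\lambda_i-\omega)j-C. \]
On the other hand $t_u(y')\le t_u(y)+\delta j+B$, so $j\le C$. The origin map is therefore at most $C$-to-one on $G\cap\Pi_u(B)$. It is piecewise an iterate of $T^{-1}$, so it sends the restriction of $\mu$ to this set to a measure at most $C\mu$.

Consequently there is a constant $C'$ with the following property. The set $Y'$ of $y\in G\cap\Pi_u(B)$ whose $i$-th origins $z$ satisfy $C_i(z)\le C'$ for all $i\in\mathcal I$ has $\mu(\Pi_u(B)\setminus Y')<2\eta/3$. For large $u$, Lemma \ref{lem:seg}(2) applies with uniform constants at a.e.\ point of $Y'$.

\medskip\noindent\emph{Step 2: a cover of the exceptional set.}
Fix integers $1\le L\le cu$ and $0\le v\le\delta L$, and put $\Delta=v/d-\eps L$. Then $|\Delta|\le\delta L$. Let $X_{L,v}$ be the set of $y\in Y'$ for which $x=T^{-L}y$ lies in $G$ and \eqref{eq:key} fails, that is,
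\[ \rho_{u-v}(x)<e^\Delta\rho_u(y). \]
We will show that
\begin{equation}\label{eq:goal}
\mu(X_{L,v})\le Ce^{-\omega L}.
\end{equation}
We take $c$ small and $u$ large. By \eqref{eq:rho}, any factor of the form $Ce^{CL}\rho_{u-v}^\beta$ or $Ce^{CL}\rho_{u-v}$ is then less than one on $M$. This makes the errors from \eqref{eq:lin}, (G3) and Lemma \ref{lem:seg} smaller than the scales used below.

For each $Q\in\cQ_u$ meeting $G$ fix $y_Q\in Q\cap G$, and put
\[ \pi_i^Q=\pi_i(y_Q),\qquad r_i(Q)=e^{\Delta-(\lambda_i-\omega)L}\diam Q\qquad(i\in\mathcal I). \]
Define partitions $\cB_0=\cQ_u,\cB_1,\ldots,\cB_q$ as follows. If $i\notin\mathcal I$, then $\cB_i=\cB_{i-1}$. If $i\in\mathcal I$, then $\cB_i$ is obtained from $\cB_{i-1}$ by cutting each such $Q$ into slabs, namely the preimages under $\pi_i^Q$ of intervals of length $r_i(Q)$.

Let $y\in X_{L,v}$, $x=T^{-L}y$, $Q=\cQ_u(y)$ and $Q'=\cQ_{u-v}(x)$. By Lemma \ref{lem:count} there are at most $Ce^{u-v}$ possible cubes $Q'$. Put $\ell=e^{-\Delta}\diam Q'$, so that $\diam Q\ge\ell/3$ by \eqref{eq:whitney}. By \eqref{eq:lin} and (G1), the set $T^L(Q'\cap M)$ lies within $\ell$ of an ellipsoid with semi-axes at most $C\ell e^{(\chi_j+\omega)L+\Delta}$. It is thus covered by at most
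\[ C\prod_j\max\big(1,e^{(\chi_j+\omega)L+\Delta}\big)\le C\exp(\ent L+d_u\Delta+d_cv/d+N\omega L) \]
balls of radius $\ell$. Here we used $\ent=\chi_1+\cdots+\chi_{d_u}$ and $\Delta\le v/d$. Each ball meets boundedly many disjoint cubes of diameter at least $\ell/3$. This bounds the number of possible $Q$ for a given $Q'$.

If $w\in Q\cap T^L(Q'\cap M)$, then \eqref{eq:lin}, (G2) and (G3) give $\|\pi_i^Q(w-y)\|\le Cr_i(Q)$ for all $i\in\mathcal I$. So this intersection meets boundedly many atoms of $\cB_q$. In total, $X_{L,v}$ is covered by at most
\begin{equation}\label{eq:number}
C\exp(u-v+\ent L+d_u\Delta+d_cv/d+N\omega L)
\end{equation}
atoms of $\cB_q$.

\medskip\noindent\emph{Step 3: the mass of an atom.}
Fix $i\in\mathcal I$ and let $\nu_y$ be the measures of Lemma \ref{lem:seg}. Let $y\in Y'$, $Q=\cQ_u(y)$ and $w\in\supp\nu_y$. By Lemma \ref{lem:seg} and (G3), the vector $w-y$ lies within $C\rho_u(y)^{1+\beta}$ of the line $E_i(y_Q)$. This has two consequences.

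First, $\cB_i(y)\cap\supp\nu_y\subset B(y,2r_i(Q))$. Hence
\[ \nu_y(\cB_i(y))\le C\big(r_i(Q)/\diam Q\big)^{\gamma_i-\omega}. \]

Second, for $j\in\mathcal I\setminus\{i\}$ the map $\pi_j^Q$ varies by less than $r_j(Q)$ on $\supp\nu_y$. So this support meets boundedly many atoms of $\cB_{i-1}$ inside $Q$. By Lemma \ref{lem:seg}(1) it also meets boundedly many cubes of $\cQ_u$. Thus, for each conditional measure $\nu$, the set $Y'$ is covered $\nu$-almost entirely by boundedly many atoms of $\cB_{i-1}$. It follows that
\[ \mu\{y\in Y':\nu_y(\cB_{i-1}(y))<e^{-\omega L}\}\le Ce^{-\omega L}. \]

Now apply Lemma \ref{lem:barron} with $\lambda=e^{\omega L}$. For $y\in Y'$ outside a set of measure $Ce^{-\omega L}$,
\[ \frac{\mu(\cB_i(y))}{\mu(\cB_{i-1}(y))}\le C\exp\big(2\omega L+(\gamma_i-\omega)(\Delta-(\lambda_i-\omega)L)\big). \]
Multiply over $i\in\mathcal I$, and use $\mu(Q)\le e^{-u}$, $\sum\gamma_i=d_s$ and $\sum\gamma_i\lambda_i=\ent$. For $y\in Y'$ outside a set of measure $Ce^{-\omega L}$ we obtain
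\begin{equation}\label{eq:mass}
\mu(\cB_q(y))\le C\exp(-u-\ent L+d_s\Delta+b_0\omega L),
\end{equation}
where $b_0$ depends only on $N$ and the Lyapunov exponents.

\medskip\noindent\emph{Step 4: conclusion.}
Since $d=d_u+d_c+d_s$, the product of \eqref{eq:number} and \eqref{eq:mass} equals
\[ C\exp\big(-(d_u+d_s)\eps L+(N+b_0)\omega L\big). \]
For $\omega\le\eps/(N+b_0+1)$ this is at most $Ce^{-\omega L}$, which proves \eqref{eq:goal}. Choose $L_0$ so that the sum of the bounds \eqref{eq:goal} over $L\ge L_0$ and $0\le v\le\delta L$ is less than $\eta/3$. Let $Y_u$ be $Y'$ with all the sets $X_{L,v}$, $L_0\le L\le cu$, removed. \qed

\section{Close pairs of time-delay vectors}

No assumption on multiplicities is made in this section. In case (flow), $T=\varphi_\tau$ again, and all constants are uniform in $\tau\in[\tau_1,\tau_2]$. Fix $k$, write $\phi_\alpha=\phi_{h_\alpha,k}$, and put
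\[ \Phi(x,y)=\|\phi_\alpha(x)-\phi_\alpha(y)\|,\qquad\Gamma(x,y)=|h_\alpha(T^kx)-h_\alpha(T^ky)|. \]
There is $K'\ge1$, independent of $\alpha$, such that both are at most $K'\|x-y\|$. For $x\ne y$ we have $h_\alpha(x)\ne h_\alpha(y)$ for a.e.\ $\alpha$. Hence the vectors $y_i$ are almost surely distinct. By the ergodic theorem, $\sigma_n$ almost surely has a positive limit.

\subsection{Transversality}

For $\zeta>0$ let $S_\zeta=\{x:\|T^{-j}x-x\|\ge\zeta j^{-2}\text{ for all } j\ge1\}$ and
\[ \Omega_\zeta=\{(\alpha,x):x\in S_\zeta\text{ and }\Phi(x,T^lx)\ge\zeta\text{ for }0<|l|\le k\}. \]

\begin{lem}\label{lem:omega}
Almost surely, $(\alpha,x)\in\Omega_\zeta$ for some $\zeta>0$.
\end{lem}

\begin{proof}
Almost every point is non-periodic, so only the condition $x\in S_\zeta$ for large $j$ needs proof. Let $\xi^u$ be a measurable partition subordinate to the (strong) unstable manifolds, with relatively compact atoms. Up to a null set, $M$ is a countable union of sets $X$ on which $\mu^u_x(B(x,r))\le Cr$ and $\diam T^{-j}\xi^u(x)\le Ce^{-cj}$. In each atom, the points $x\in X$ with $\|T^{-j}x-x\|\le j^{-2}$ form a set of diameter $O(j^{-2})$. So the set of all such points has measure $O(j^{-2})$, and the Borel--Cantelli lemma applies.
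\end{proof}

\begin{lem}\label{lem:trans}
Fix $x\ne y$ (and $\tau$). For $r\le\zeta/2$ and $r'>0$, the event that $(\alpha,x)\in\Omega_\zeta$, $\Phi(x,y)\le r$ and $\Gamma(x,y)\le r'$ has probability in $\alpha$ at most
\[ C_\zeta\Big(\frac r{\|x-y\|}\Big)^k\min\Big(1,\frac{r'}{\|x-y\|}\Big). \]
The value $r'=\infty$ is allowed.
\end{lem}

\begin{proof}
Suppose that the event is non-empty. Then $\|y-T^lx\|\ge\zeta/2K'$ for $0<|l|\le k$. Together with $x\in S_\zeta$, this shows that for distinct $a,b\in\{0,\ldots,k\}$ the point $T^ax$ is at distance at least $c\zeta$ from $T^bx$ and from $T^by$.

Fix $a$. For each of these $2k$ points, and for $T^ay$, take the affine function which vanishes there and has unit gradient pointing towards $T^ax$. The product of these functions has degree $2k+1$ and bounded coefficients. It is at least $c_\zeta\|x-y\|$ at $T^ax$, and it vanishes at $T^ay$ and at $T^bx,T^by$ for $b\ne a$. Hence the linear part of the affine map
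\[ \alpha\mapsto\big(h_\alpha(T^ax)-h_\alpha(T^ay)\big)_{0\le a<J} \]
has a right inverse of norm at most $C_\zeta/\|x-y\|$, for $J=k$ and for $J=k+1$. The law of this vector therefore has density at most $C_\zeta\|x-y\|^{-J}$, which gives both bounds.
\end{proof}

\subsection{A substitute for decay of correlations}

Fix $\Lambda$ as in Proposition \ref{prop:pesin}. For $\Psi:M\times M\to[0,1]$, let $\Psi^\varrho(x,y)$ be the supremum of $\Psi(x',y')$ over $\|x'-x\|<\varrho$, $\|y'-y\|<\varrho$.

\begin{lem}\label{lem:dec}
Let $\Psi$ be Borel, $a\ge b\ge0$ and $\varrho=Ce^{-cb}$. In case \emph{(diff)}, for integers $a,b$,
\[ \int_\Lambda\Psi(T^{-a}z,T^bz)\,d\mu(z)\le C\iint\Psi^\varrho\,d\mu\,d\mu. \]
In case \emph{(flow)} the same bound holds for $\int_a^{a+1}\int_\Lambda\Psi(\varphi_{-t}z,\varphi_bz)\,d\mu(z)\,dt$.
\end{lem}

\begin{proof}
Consider case (diff). Let $z,z'\in\Lambda_l$, $z''\in\xi^{cu}(z)$ and $w\in\Lambda_l\cap\xi^{cu}(z)$. By Proposition \ref{prop:pesin}(4), $T^{-a}w$ is within $\varrho$ of $T^{-a}z''$, and $T^bw$ is within $\varrho$ of $T^b[z',w]$. By part (3) of that proposition,
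\[ \int_{\Lambda_l}\Psi(T^{-a}w,T^bw)\,d\mu_z^{cu}(w)\le C\int\Psi^\varrho(T^{-a}z'',T^bw')\,d\mu_{z'}^{cu}(w'). \]
Average over $z'\in\Lambda_l$, using $\int_{\Lambda_l}\mu_{z'}^{cu}\,d\mu(z')\le\mu$. Then average over $z''$ with respect to $\mu_z^{cu}$, and integrate over the atoms that meet $\Lambda_l$. By invariance of $\mu$, the result is at most $C\mu(\Lambda_l)^{-1}\iint\Psi^\varrho$. Finally, sum over $l$.

In case (flow), $\varphi_{-t}w$ is within $\varrho$ of $\varphi_{t'-t}z''$, where $|t'|\le1$ does not depend on $t$. The same proof applies, with $t$ integrated over $[a,a+1]$ on the left and over $[a-1,a+2]$ on the right.
\end{proof}

Given $n$, put $b=\lceil\log^2n\rceil$. Call an index $i<n$ \textbf{regular} if $x_i\in S_\zeta$ and $T^{-b}x_i\in\Lambda$. In case (flow), the second condition is replaced by $\varphi_{-b}x_i\in\Lambda$. Regularity does not depend on $\alpha$.

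\begin{lem}\label{lem:pairs}
Let $Z\subset M$ be Borel, let $r$ be a $1$-Lipschitz function with $r\ge n^{-2}$ on $Z$, and let $R,\kappa\ge1$. Put
\[ \Psi(x,y)=1_Z(x)\min\Big(\frac{r(x)}{\|x-y\|},\frac1R\Big)^\kappa. \]
For large $n$, with $C$ independent of $n,Z,r,R$,
\[ \frac1n\,\E\sum_{i\ne j\ \mathrm{regular}}\Psi(x_i,x_j)\le Cn\sup_{x\in Z}\int\Psi(x,y)\,d\mu(y)+C(\log n)^{4\kappa+2}\sup_Zr^\kappa. \]
\end{lem}

\begin{proof}
Put $b'=2b$ in case (diff) and $b'=2b/\tau_1$ in case (flow). Regular pairs with $|i-j|<b'$ satisfy $\|x_i-x_j\|\ge\zeta/b'^2$, and they give the second term.

If $|i-j|\ge b'$, apply Lemma \ref{lem:dec} to $\Psi$ or its transpose, with $z$ the time-$b$ preimage of the later of the two points. In case (flow), the time $t=|i-j|\tau-b$ is uniformly distributed in a subinterval of $[b,\infty)$ of length at least one. In both cases the pair contributes at most $C\iint\Psi^\varrho$, and $\varrho\le n^{-3}$ for large $n$. Finally, $\Psi^\varrho(x,\cdot)=0$ unless $x$ is within $\varrho$ of some $x'\in Z$. In that case $\Psi^\varrho(x,y)\le C\Psi(x',y)$ for all $y$, because $\varrho\le r(x')/n$.
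\end{proof}

\subsection{Discarding atypical neighbours}\label{sec:tame}

Given $Z$, call an index $i$ \textbf{admissible} if it is regular, $x_i\in Z$ and $(\alpha,x_i)\in\Omega_\zeta$. Call it \textbf{tame} if, in addition, all its nearest neighbours are regular.

If $j$ is a nearest neighbour of both $i$ and $i'$, then $y_i-y_j$ and $y_{i'}-y_j$ make an angle of at least $\pi/3$. So each index is a nearest neighbour of at most $C_k$ others, where $C_k$ depends only on $k$. This is Stone's lemma \cite{Sto77}. The expected proportion of indices that are not tame is therefore at most
\begin{equation}\label{eq:tame}
(C_k+2)\big(\mu(M\setminus\Lambda)+\PP((\alpha,x)\notin\Omega_\zeta)\big)+\mu(M\setminus Z).
\end{equation}
By Lemma \ref{lem:omega}, this is as small as we wish for suitable $\Lambda$, $\zeta$ and $Z$.

For almost sure statements in case (diff), $Z$ will not depend on $n$. We then let $n$ run over the powers of two and treat all sample lengths $n'\in(n/2,n]$ at once, defining regularity by means of $b=b(n)$. Since $b=o(n)$, Birkhoff's theorem shows that almost surely the upper limit of the proportion of indices that are not tame is at most \eqref{eq:tame}, with the probability conditioned on $\alpha$. For a.e.\ $\alpha$ this bound tends to zero along a sequence of choices of $\Lambda,\zeta,Z$.

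\section{Convergence and divergence of the algorithm}

\subsection{Convergence}

\begin{lem}\label{lem:upper}
Let $0<s<k$, $R\ge1$, and let $Z,r$ be as in Lemma \ref{lem:pairs}, with $\sup_Zr=O(n^{-c})$. Suppose that
\[ \mu(B(x,r'))\le m_0\,(r'/r(x))^s\qquad(x\in Z,\ r'\ge r(x)). \]
Let $X_n$ be the number of admissible $i<n$ for which some regular $j\ne i$ satisfies
\[ \Phi(x_i,x_j)\le K'r(x_i)\quad\text{and}\quad\Gamma(x_i,x_j)>R\,\Phi(x_i,x_j). \]
Then $\E X_n/n\le Cnm_0R^{s-k}+O(n^{-c/2})$, with $C$ independent of $n$ and $R$.
\end{lem}

\begin{proof}
Such a pair satisfies $\Phi(x_i,x_j)\le K'\min(r(x_i),\|x_i-x_j\|/R)$. By Lemma \ref{lem:trans}, for large $n$ its probability in $\alpha$ is at most $C\Psi(x_i,x_j)$, where $\Psi$ is as in Lemma \ref{lem:pairs} with $\kappa=k$. For $x\in Z$,
\[ \int\Psi(x,y)\,d\mu(y)\le\int_0^{R^{-k}}\mu\big(B(x,r(x)t^{-1/k})\big)\,dt\le\frac k{k-s}\,m_0R^{s-k}. \]
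Now apply Lemma \ref{lem:pairs}.
\end{proof}

We use the lemma through the following observation. Suppose that $i$ is tame, is not counted by $X_n$, and that some other point of the sample lies within $r(x_i)$ of $x_i$. Then every nearest neighbour $j$ of $i$ satisfies
\begin{equation}\label{eq:true}
\Gamma(x_i,x_j)\le R\,\Phi(x_i,x_j)\le RK'\sup_Zr.
\end{equation}
Hence $j$ is not false, provided that $RK'\sup_Zr\le A\sigma_n$.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Fix $d<s<k$ and $\eta>0$. Let $G$ and its constant $C_G$ be given by Lemma \ref{lem:count}. Define $u$ by $C_Ge^u=\eta n$, and put $r=\rho_u$. Let $Z$ be the intersection of $G$ with the set from Theorem \ref{thm:gen}. Then $\mu(Z)\ge1-2\eta$. For large $n$, Lemma \ref{lem:upper} applies with $m_0=Ce^{-u}$, so $nm_0$ is bounded independently of $n$ and $R$. Choose $\Lambda$ and $\zeta$ so that \eqref{eq:tame} is at most $3\eta$.

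At most $\eta n$ cubes of $\cQ_u$ meet $G$. So for all but $\eta n$ of the indices $i$ with $x_i\in Z$, the cube of $x_i$ contains another sample point, which lies within $r(x_i)$ of $x_i$. For fixed $R$ we have $\PP(RK'\sup_Zr>A\sigma_n)\to0$. By \eqref{eq:true},
\[ \limsup_{n\to\infty}\E F_k(n,R,A)\le4\eta+CR^{s-k}, \]
where $C$ depends on $\eta$ but not on $R$. Let $R\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grow}]
Since $F_k$ does not increase with $R$, we may assume $\theta<1/d$. Choose $s<d<d'<d''$, all so close to $d$ that $\theta<1/d''$ and $1-s/d''<\theta(k-s)$. By Lemma \ref{lem:dim}, there is a set $Z$ of measure as close to one as we wish on which
\[ C^{-1}t^{d'}\le\mu(B(x,t))\le Ct^s\qquad(0<t\le D). \]
Put $r=n^{-1/d''}$ and $R=(n/2)^\theta$. The set $Z$ splits into $O(r^{-d'})=o(n)$ sets of diameter at most $r$. So all but $o(n)$ of the sample points in $Z$ have another sample point within distance $r$.

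Lemma \ref{lem:upper} with $m_0=Cr^s$ gives $\E X_n/n=O(n^{-c})$ for some $c>0$. Also $Rr\to0$. Convergence in probability now follows from \eqref{eq:true} and \eqref{eq:tame}.

By the Borel--Cantelli lemma, $X_n/n\to0$ almost surely along the powers of two. The argument above applies, with the same $X_n$, to every sample length $n'\in(n/2,n]$, and $(n')^\theta\ge R$. The last paragraph of Section \ref{sec:tame} gives almost sure convergence in case (diff).
\end{proof}

\subsection{Divergence}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Choose $k<\kappa<s<d$ with $\kappa\le k+1$. Choose $Z$ of measure close to one with $\mu(B(x,t))\le Ct^s$ for all $x\in Z$ and $t>0$. Put $r=n^{-1/k}\log n$ and $R=n^\theta$. The vectors $y_i$ lie in a fixed bounded subset of $\R^k$. So all but $O(r^{-k})=o(n)$ of them have their nearest neighbours within distance $r$.

Let $X_n$ be the number of admissible $i$ for which some regular $j\ne i$ satisfies $\Phi(x_i,x_j)\le r$ and $\Gamma(x_i,x_j)\le Rr$. Define $\tilde r$ by $\tilde r^\kappa=r^k(Rr)^{\kappa-k}$. Since $\min(1,t)\le t^{\kappa-k}$, Lemma \ref{lem:trans} shows that a given pair has probability in $\alpha$ at most $C\min(1,\tilde r/\|x_i-x_j\|)^\kappa$. As $\kappa<s$, the integral $\int\|x-y\|^{-\kappa}d\mu(y)$ is bounded on $Z$. Lemma \ref{lem:pairs}, applied to the constant function $\tilde r$ and with $1$ in place of $R$, gives
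\[ \E X_n/n\le Cn\tilde r^\kappa=C(\log n)^k\big(n^{\theta-1/k}\log n\big)^{\kappa-k}=O(n^{-c}). \]

Suppose that a tame index is not counted by $X_n$ and has its nearest neighbours within distance $r$. Each of these neighbours satisfies $\Gamma>Rr\ge R\Phi$, and so is false. Together with \eqref{eq:tame}, this gives convergence in probability. The same argument applies to all sample lengths $n'\in(n/2,n]$, since $(n')^\theta\le R$. Almost sure convergence in case (diff) follows as in the previous proof. The statement for fixed $R$ follows by monotonicity.
\end{proof}

\section{Applications to dissipative attractors}

The output can be bounded in terms of Lyapunov exponents alone. The upper bound below is Ledrappier's Kaplan--Yorke inequality \cite{Led81}.

\begin{cor}\label{cor:KY}
We have $d>d_{cu}$, and $d<k$ whenever $\chi_1+\cdots+\chi_k<0$. Hence, in the sense of Corollary \ref{cor:out}, the algorithm stops no later than the first such $k$. If $\chi_1+\cdots+\chi_{d_{cu}+1}<0$, it returns exactly $d_{cu}+1$.
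\end{cor}

\begin{proof}
Since $\sum\gamma_i\lambda_i=\ent>0$, we have $d_s>0$. Suppose that $\chi_1+\cdots+\chi_k<0$ and $d\ge k$. Then $\sum\gamma_i\ge k-d_{cu}$. As $0\le\gamma_i\le\dim E_i$, this gives $\sum\gamma_i\lambda_i\ge|\chi_{d_{cu}+1}|+\cdots+|\chi_k|>\ent$, a contradiction.
\end{proof}

\subsection{Attractors with one unstable direction}

Let $\mu$ be an ergodic SRB measure of a $C^2$ diffeomorphism with $\chi_1+\chi_2<0$. Then $1<d<2$, and the algorithm returns $2$, whatever the dimension of $M$. Both parts of Corollary \ref{cor:out} apply to every ergodic SRB measure of a dissipative surface diffeomorphism. This includes the H\'enon attractors of \cite{BY93}, with no use of their decay of correlations. Both parts also apply to the open class of Axiom A attractors with $\chi_1+\chi_2<0$ whose stable bundle has a dominated splitting into lines. Examples are solenoids with distinct contraction rates, in any dimension.

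\subsection{The Lorenz system}

For the classical parameters, the Lorenz attractor is singular-hyperbolic \cite{Tuc02}. It therefore carries an ergodic hyperbolic SRB measure $\mu$ \cite{APPV09}. After modifying the vector field outside a trapping region we obtain a flow on $S^3$, and case (flow) applies. The divergence is negative, so $\chi_1+\chi_3<0$. Theorem \ref{thm:LY} and Lemma \ref{lem:dim} give
\[ \dim_H\mu=2+\chi_1/|\chi_3|\in(2,3); \]
see \cite{AGP14} for related results on singular-hyperbolic attractors. By Corollary \ref{cor:out}, the algorithm returns $3$. The inequality $\dim_H\mu>2$ is also the hypothesis that \cite[Section 5.2]{S26} identifies as missing for this conclusion at a fixed sampling time.

\end{document}
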